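# The exact error in the clock of the diffusion on branching Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andres and Hartung constructed the clock $F$ of the diffusion on branching Brownian motion as an iterated limit $\lim_r\lim_tF_{r,t}$, without a rate. We show that the limit holds jointly in $(r,t)$, and we find the exact error. It is the sum of a bias $F\log t/(2\sqrt{\pi t})$ and a fluctuation of order $r^{-1/2}e^{-r/2}$, whose limit is an explicit process with conditionally Cauchy marginals. We also find the rate in $r$ and the limit process for every subcritical parameter. There are four regimes in all.

## 1. Introduction

### 1.1 Setting

We use the model of [AH]. A branching Brownian motion (BBM) branches at rate 1, with offspring law $(p_k)_{k\ge1}$ satisfying $\sum kp_k=2$ and $K=\sum k(k-1)p_k<\infty$. Let $N_t$ be the set of particles alive at time $t$, let $x_u(t)$ be their positions, and let $(\mathcal F_t)$ be the natural filtration.

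Each particle has a label $\gamma_u(t)\in\mathbb R_+$. The initial label is 0. When a particle with label $a$ splits into $k$ children at time $s$, the children get the labels $a+je^{-s}$, $0\le j<k$. For $r\le t$, $\gamma_u(r)$ is the label of the ancestor of $u$ at time $r$.

For $\sigma\in(0,1]$ put
$$V_u(t)=2t-\sqrt2x_u(t),\qquad m_u(t)=e^{\sqrt2\sigma x_u(t)-(1+\sigma^2)t}=e^{-\sigma V_u(t)-(1-\sigma)^2t}.$$
Let $w_u=m_u$ if $\sigma<1$, and $w_u=2^{-1/2}V_ue^{-V_u}$ in the critical case $\sigma=1$. Define
$$M_{r,t}=\sum_{u\in N_t}w_u(t)\,\delta_{\gamma_u(r)},\qquad M_r=M_{r,\infty}=\lim_{t\to\infty}M_{r,t},\qquad M=\lim_{r\to\infty}M_r .$$
These limits exist almost surely [BH, AH]. We write $M^\sigma$ when the parameter matters.

Let $B$ be an independent reflected Brownian motion started at $x\ge0$, with jointly continuous occupation densities $L_s^a$. Write $\nu(f)=\int f\,d\nu$. The clocks are
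$$F_{r,t}(s)=M_{r,t}(L_s),\qquad F_r(s)=M_r(L_s),\qquad F(s)=M(L_s).$$
The diffusion on BBM is $\mathcal B=B\circ F^{-1}$, and its approximations are $\mathcal B_{r,t}=B\circ F_{r,t}^{-1}$. Inverses are right-continuous.

### 1.2 Previous results

The main theorem of [AH], Theorem 1.2, states for $\sigma=1$ that $F=\lim_r\lim_tF_{r,t}$ locally uniformly, almost surely, and that $F$ has Revuz measure $M$. Theorem 4.1 there gives $\lim_r\lim_t\mathcal B_{r,t}=\mathcal B$ in law in $L^1_{\rm loc}$. Theorems 5.5 and 5.6 are the subcritical versions. The general convergence theorems for time changes [St, ALW, CHK] are also qualitative.

Quantitative results are known for the masses.

- Maillard and Pain [MP] found the bias and the 1-stable fluctuations of the derivative martingale, which is the total mass of $M_{r,t}$. For additive martingales see [IKM].
- Sums of powers of cell masses have stable limits for critical cascades [BKNSW, Theorem 5] and for critical Gaussian multiplicative chaos [W].

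These results do not determine $F_r-F$. The measures $M_r$ and $M$ have the same total mass, and the images of different subtrees under $\gamma$ overlap, so they do not form a partition into cells. I know of no previous rate or limit law for these clocks.

### 1.3 New results

Let $\Pi$ be a compound Poisson process that makes jumps of size $j\ge1$ at rate $\sum_{k>j}p_k$. Its total jump rate is 1. Put
$$\Gamma_r=\int_0^re^{-s}\,d\Pi_s,\qquad\Gamma=\Gamma_\infty .$$
Then $\mathbb E\Gamma=K/2$. For binary branching, $\Gamma$ has the Dickman law.

For $\alpha\in(0,1)$, let $\rho_\alpha$ be the random measure defined by
$$\mathbb E\big[e^{-\rho_\alpha(f)}\mid\mathcal F_\infty,B\big]=\exp\big(-M^1(f^\alpha)\big),\qquad f\ge0 .$$
Let $\widetilde B$ be a standard Brownian motion independent of everything else.

The symbol $\Rightarrow$ denotes stable convergence, that is, convergence in law jointly with any random variable measurable with respect to the BBM and $B$. Continuous paths carry the locally uniform topology, and finite measures the weak topology. All results hold for every starting point $x$.

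**Theorem A (the critical clock).** *Let $\sigma=1$. Then*
$$F_{r,t}-F=\frac{\log t}{2\sqrt{\pi t}}\,\big(F+R_{r,t}\big)+\frac{e^{-r/2}}{\sqrt r}\,\Xi_r ,$$
*where $R_{r,t}\to0$ locally uniformly in probability whenever $t\ge r\to\infty$, and*
$$\Xi_r\Rightarrow\Xi,\qquad\Xi(s)=2\,\mathbb E\big[\sqrt\Gamma\big]\;\widetilde B\big(\rho_{1/2}(L_s)\big).$$
*Given the BBM and $B$, the variable $\Xi(s)$ is symmetric Cauchy with scale $\sqrt2\,\mathbb E[\sqrt\Gamma]\int\sqrt{L_s^a}\,M(da)$.*

*In particular, suppose $t\ge r\to\infty$ and $t/(r^3e^r)\to\vartheta$. If $\vartheta=0$, then $\frac{\sqrt t}{\log t}(F_{r,t}-F)\to F/(2\sqrt\pi)$ in probability. If $0<\vartheta\le\infty$, then*
$$\sqrt r\,e^{r/2}(F_{r,t}-F)\Rightarrow\frac{F}{2\sqrt{\pi\vartheta}}+\Xi .$$

Thus the fluctuation is a Brownian motion run with a clock of Fontes–Isopi–Newman type [FIN], whose traps are sampled from $M$.

**Theorem B (all parameters).** *Let $\sigma\in(0,1]$. If $\sigma\le3/4$, assume also that $\sum k^3p_k<\infty$. There is a constant $C_\sigma\in(0,\infty)$ such that*
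$$\varepsilon_r^{-1}(F_r-F)\Rightarrow\Big(C_\sigma\,\widetilde B\big(\rho(L_s)\big)\Big)_{s\ge0},$$
*where $\varepsilon_r$ and $\rho$ are as follows.*

| | $\varepsilon_r$ | $\rho$ |
|---|---|---|
| $0<\sigma<\frac12$ | $e^{-(1-\sigma^2)r}$ | $M^{2\sigma}$ |
| $\sigma=\frac12$ | $(1+r)^{-1/4}e^{-3r/4}$ | $M^1$ |
| $\frac12<\sigma<1$ | $(1+r)^{-3\sigma/2}e^{-r/2-(1-\sigma)^2r}$ | $\rho_{1/(2\sigma)}$ |
| $\sigma=1$ | $(1+r)^{-1/2}e^{-r/2}$ | $\rho_{1/2}$ |

*Moreover $C_1=2\mathbb E\sqrt\Gamma$. For $\sigma<1$, one may replace $F_r$ by $F_{r,t}$ whenever $e^{t/2}\varepsilon_t=o(\varepsilon_r)$.*

Note that the polynomial exponent jumps from $3/2$ to $1/2$ at $\sigma=1$. For $\sigma<1$ the constant is obtained as a monotone limit, not in closed form.

**Theorem C (joint limit).** *Let $\sigma\in(0,1]$. For almost every BBM and every $x$, the following hold almost surely.*

1. *For every $S$, $\ \sup_{t\in[r,\infty]}\sup_{s\le S}|F_{r,t}(s)-F(s)|\to0$ as $r\to\infty$.*
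2. *$\mathcal B_{r,t}\to\mathcal B$ in the Skorokhod $J_1$ topology on $D([0,\infty),\mathbb R_+)$ whenever $t\ge r\to\infty$.*

Theorems A and B are the main results. Theorem C is softer, and its second part follows Stone's method [St].

For Theorem B, we write $F_r-F$ as a stochastic integral of the amount of mass that crosses each level after time $r$. The main work is to find the limit of the square of this integrand. This needs a tail estimate at criticality (Lemma 5) and a bound on overlaps (Lemma 7).

## 2. Known facts about BBM

Constants $C$ may change from line to line, and $\|\cdot\|_p$ is the $L^p(\mathbb P)$ norm. Put $Y_t=\sum_{u\in N_t}w_u(t)$ and $W_t=\sum_{u\in N_t}e^{-V_u(t)}$. Define
$$U_t(1)=\sqrt{1+t}\,W_t,\qquad U_t(\beta)=(1+t)^{3\beta/2}\sum_{u\in N_t}e^{-\beta V_u(t)}\quad(\beta>1).$$

**(K1)** We have $\mathbb E|N_t|=e^t$ and $\||N_t|\|_2\le Ce^t$, and $e^{-t}|N_t|$ has an a.s. positive limit. If $\sum k^3p_k<\infty$, then $\mathbb E|N_1|^3<\infty$ [AN].

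**(K2)** Almost surely $Y_t\to Y\in(0,\infty)$ and $W_t\to0$, so $\min_uV_u(t)\to\infty$ [LS, YR, Bi]. For $\sigma<1$ we have $\mathbb EY=1$, and $(Y_t)$ is bounded in $L^q$ if $1<q\le2$ and $q\sigma^2<1$ [Bi]. We write $Z$ for the limit $Y$ at $\sigma=1$.

**(K3)** $\sqrt t\,W_t\to\sqrt{2/\pi}\,Z$ in probability [AS]. The variable $Z'=\sqrt2Z$ satisfies
$$\mathbb P(Z'>y)\sim1/y,\qquad\mathbb E[Z';Z'\le y]=\log y+O(1)\qquad(y\to\infty).$$
The tail estimates are due to [BBS] and, for general offspring laws, to Maillard. All three statements are recorded in [MP, §1.1], where our time $t$ is $2t$ and our $Z'$ is $Z_\infty$.

**(K4)** For $\beta>1$, the family $(U_t(\beta))_{t\ge0}$ is tight. This is [Ma, Proposition 2.1] at integer times. It extends to all times because $\mathbb E[U_t(\beta)\mid\mathcal F_{\lfloor t\rfloor}]\le CU_{\lfloor t\rfloor}(\beta)$.

**(K5)** The point process of the values $(1+t)^{3/2}e^{-V_u(t)}$, $u\in N_t$, converges in law, vaguely on $(0,\infty]$, to $(P_iD_{ij})_{i,j}$. Given $Z$, the $P_i$ form a Poisson process with intensity $C_*Zp^{-2}dp$, where $C_*>0$. The clusters $(D_{ij})_j$ are i.i.d., independent of $Z$ and $(P_i)$, and have largest point 1 [ABK, ABBS].

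For a functional $\xi$ of the labelled BBM and $u\in N_t$, we write $\xi_u$ or $\xi^u$ for the same functional of the descendants of $u$ after time $t$, restarted at time, position and label 0. Given $\mathcal F_t$, these are independent copies of $\xi$.

**Lemma 1.** *For each $\beta\ge1$ there is $\theta>0$ such that $\sup_t\mathbb E\,U_t(\beta)^\theta<\infty$.*

*Proof.* Write $U_t=U_t(\beta)$. By tightness, choose $y_0$ with $\mathbb P(U_t>y_0)<1/4$ for all $t$. By (K1), and by (K2) for the reflected BBM, the event
$$\{|N_h|\ge e^{h/2},\ \max_vV_v(h)\le4h\}$$
has probability at least $1/2$ for all large $h$. On this event $U_{t+h}\ge e^{-4\beta h}\max_{v\in N_h}U_t^v$.

If $\mathbb P(U_t>y_0e^{4\beta h})\ge e^{-h/2}$, then $\mathbb P(U_{t+h}>y_0)\ge(1-e^{-1})/2>1/4$, a contradiction. So $U_t$ has a polynomial tail bound that is uniform in $t$. ∎

## 3. The measure on rays, and proof of Theorem C

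Let $\partial T$ be the compact space of infinite lines of descent. For $z\in\partial T$, put $\gamma(z)=\lim_r\gamma_z(r)$, and let
$$\Delta_r=\sup_z\big(\gamma(z)-\gamma_z(r)\big).$$
Every label at time 1 is at most $|N_1|$. So the largest increment of a label during $[n,n+1]$ is at most $e^{-n}\max_{v\in N_n}|N_1^v|$, whose second moment is at most $Ce^{-n}$. Summing gives
$$\|\Delta_n\|_2\le Ce^{-n/2}.\tag{1}$$
Hence $\Delta_r\downarrow0$ almost surely, and $\gamma$ is continuous on $\partial T$.

By (K2), the total weight at time $t$ of the descendants of $v\in N_r$ converges to $m_v(r)Y_v>0$. These limits are consistent. They define a measure $\mu$ of full support on $\partial T$, which gives mass $m_v(r)Y_v$ to the rays through $v$.

The measure $M_r$ is the image of $\mu$ under $z\mapsto\gamma_z(r)$, so $M$ is its image under $\gamma$. In particular $\operatorname{supp}M=\gamma(\partial T)$. Following child number 0 forever does not change a label, so
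$$\operatorname{supp}M_{r,t}\subset\operatorname{supp}M.\tag{2}$$

*Proof of Theorem C(1).* Let $\omega$ be a common modulus of continuity of the functions $a\mapsto L_s^a$, $s\le S$. Let $\ell\le r\le t$, with $r$ so large that all weights are positive after time $r$. Replacing each label by the label at time $\ell$ gives
$$\sup_{s\le S}|F_{r,t}(s)-F(s)|\le(Y_t+Y)\,\omega(\Delta_\ell)+\sup_aL_S^a\sum_{v\in N_\ell}\Big|\sum_{u\in N_t,\,u\ge v}w_u(t)-m_v(\ell)Y_v\Big| .$$
Let $r\to\infty$ and then $\ell\to\infty$. ∎

The same argument, with (K3) applied to each subtree rooted at time $\ell$, shows that
$$\Lambda_{r,t}:=\sqrt t\sum_{u\in N_t}e^{-V_u(t)}\delta_{\gamma_u(r)}\longrightarrow\sqrt{2/\pi}\,M^1\qquad(t\ge r\to\infty)\tag{3}$$
in probability. The convergence is uniform over any bounded family of test functions with a common modulus of continuity.

*Proof of Theorem C(2).* Let $D=\{s:B_s\in\operatorname{supp}M\}$. For rational $q\ge0$, let $T_q$ be the first point of $D$ in $[q,\infty)$. By the strong Markov property, the local time at level $B_{T_q}$ increases immediately after $T_q$. By continuity of $L$ in space, so does $F$. Therefore $D$ misses the interior of every interval on which $F$ is constant. Also, $\tau=F^{-1}$ satisfies $\tau(0)=T_0$.

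Take $t_n\ge r_n\to\infty$, and put $F_n=F_{r_n,t_n}$ and $\tau_n=F_n^{-1}$. Part (1) gives $\tau_n(s)\to\tau(s)$ at continuity points $s>0$ of $\tau$, and $\limsup\tau_n(0)\le\tau(0)$. By (2), $dF_n$ is carried by $D$. Hence $\tau_n(0)\ge T_0$, and so $\tau_n(0)\to\tau(0)$.

Suppose $\tau$ jumps at $s>0$. Then $F_n$ is constant on $[\tau(s-),\tau(s)]$, with a value $s_n\to s$. The jump of $\tau_n$ at $s_n$ is thus at least that of $\tau$ at $s$. By monotonicity and convergence at nearby continuity points, it converges to that jump.

For nondecreasing functions, convergence on a dense set containing 0, together with this matching of jumps, implies $J_1$ convergence [JS, §VI.2]. So $\tau_n\to\tau$ in $J_1$. Composing with the continuous path $B$ finishes the proof. ∎

## 4. The transport profile

From now on the assumptions of Theorem B are in force. Define
$$G_r(y)=\mu\{z:\gamma_z(r)<y\le\gamma(z)\}.$$
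Write $B=x+X+\frac12L^0$, where $X$ is a Brownian motion. For $0\le a\le b$, Tanaka's formula gives
$$L_s^b-L_s^a=2\int_0^s1_{(a,b]}(B)\,dX-2\int_x^{B_s}1_{(a,b]}(y)\,dy .$$
Take $a=\gamma_z(r)$ and $b=\gamma(z)$, and integrate against $\mu$. The stochastic Fubini theorem gives
$$F(s)-F_r(s)=2\int_0^sG_r(B)\,dX-2\int_x^{B_s}G_r(y)\,dy.\tag{4}$$

For $\ell\le r$ we have $G_r=\sum_{v\in N_\ell}G_{r,v}$, where $G_{r,v}$ counts only rays through $v$. By the definition of the labels,
$$G_{r,v}(y)=m_v(\ell)\,G^v_{r-\ell}\big(e^\ell(y-\gamma_v(\ell))\big).\tag{5}$$

We use the many-to-one formula in the following form. For a functional $\Phi\ge0$ of the paths up to time $t$,
$$\mathbb E\sum_{u\in N_t}\Phi(x_u,\gamma_u)=e^t\,\mathbb E\,\Phi(\mathsf x,\Gamma_\cdot),$$
where $\mathsf x$ is a Brownian motion independent of $\Gamma_\cdot$. Indeed, the spine splits into $k$ children at rate $kp_k$ and follows a uniformly chosen child. It therefore follows child $j$ at rate $\sum_{k>j}p_k$.

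**Lemma 2.** *There is a random variable $\Theta\ge1$ with all moments finite, equal to 1 if $\sigma<1$, such that for every measurable $\phi\ge0$,*
$$\mathbb E\Big[\Theta^{-1}\int\phi(\gamma_z(\cdot))\,\mu(dz)\Big]\le\mathbb E\,\phi(\Gamma_\cdot).$$

*Proof.* By a monotone class argument, we may assume that $\phi$ is bounded and depends only on the path up to a finite time. For $\sigma<1$, use the many-to-one formula and $\mathbb EY=1$.

For $\sigma=1$, let $A$ be the least integer $n\ge1$ such that $V_u(s)>-n$ for all $u$ and $s$. Doob's inequality for $W$ gives $\mathbb P(A>n)\le e^{-n}$. Since $W_t\to0$, on $\{A\le n\}$ the integral is the limit as $t\to\infty$ of
$$2^{-1/2}\sum_{u\in N_t}(V_u(t)+n)\,e^{-V_u(t)}\,1_{\{V_u>-n\text{ on }[0,t]\}}\,\phi(\gamma_u).$$
By many-to-one, Girsanov's theorem and optional stopping, this nonnegative sum has mean $2^{-1/2}n\,\mathbb E\phi(\Gamma_\cdot)$. Apply Fatou's lemma, take $\Theta=2A^3$, and sum over the values of $A$. ∎

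**Lemma 3.** *The function $g_r(y)=\mathbb E[\Theta^{-1}G_r(y)]$ satisfies $\sup_yg_r(y)\le3Ke^{-r}$ and $\int g_r\le Ke^{-r}/2$.*

*Proof.* Lemma 2 gives $g_r(y)\le\mathbb P(\Gamma_r<y\le\Gamma)$. Write $\Gamma=\Gamma_r+e^{-r}\Gamma'$, where $\Gamma'$ is a copy of $\Gamma$ independent of $\Gamma_r$. This gives the bound on the integral.

Decomposing at the first jump of $\Pi$ shows that $\Gamma$ is the product of a uniform variable on $(0,1)$ and an independent variable that is at least 1. So $\Gamma$ has density at most 1. Since $\mathbb P(\Gamma'\le K)\ge1/2$, every interval $I$ satisfies
$$\mathbb P(\Gamma_r\in I)\le2(|I|+Ke^{-r}).$$
Apply this, given $\Gamma'$, to $I=[y-e^{-r}\Gamma',y)$. ∎

Write $|\cdot|_2$ for the norm of $L^2(dy)$. For $\sigma<1$ we fix an exponent $q$:

- If $\sigma\le\frac12$, take $q=2$.
- If $\frac12<\sigma<1$, take $q\in(1/\sigma,1/\sigma^2)$ with $q\le2$, and with $q\le4/3$ when $\sigma>3/4$.

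In each case $\sup_t\|Y_t\|_q<\infty$ and $\mathbb E|N_1|^{3q/2}<\infty$.

**Lemma 4.** *If $\sigma<1$, then $\mathbb E|G_k|_2^q<\infty$ for all $k\ge0$.*

*Proof.* Let $J=\int\sqrt{\gamma_z(1)}\,\mu(dz)$. Then $J\le|N_1|^{1/2}\sum_{u\in N_1}m_u(1)Y_u$. Minkowski's inequality, given the genealogy up to time 1, yields $\mathbb EJ^q\le C\,\mathbb E|N_1|^{3q/2}<\infty$. Next,
$$|G_k|_2\le\int\sqrt{\gamma(z)}\,\mu(dz)\le\sum_{j\ge0}e^{-j/2}\sum_{v\in N_j}m_v(j)J_v .$$
By Minkowski's inequality given $\mathcal F_j$, the inner sum has $L^q$ norm at most $\|Y_j\|_q\|J\|_q$. ∎

**Lemma 5.** *If $\sigma=1$, then for every integer $k\ge0$,*
$$\lim_{y\to\infty}y\,\mathbb P(|G_k|_2>y)=2^{-1/2}e^{-k/2}\,\mathbb E\sqrt\Gamma .$$

*Proof.* We first recall an inequality of Stein and Weiss [SW]. For copies $Z_i$ of $Z$ and constants $c_i\ge0$,
$$y\,\mathbb P\Big(\sum_{i=1}^nc_iZ_i>y\Big)\le C(1+\log n)\sum_ic_i.\tag{6}$$
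To prove it, use $\mathbb P(Z>y)\le C/y$. The terms of size at most $y/(2n)$ sum to at most $y/2$. Some term exceeds $y$ with probability at most $C\sum c_i/y$. The remaining terms have total mean at most $C(1+\log2n)\sum c_i$, and Markov's inequality applies.

For integers $\ell>k$,
$$G_k-G_\ell=\sum_{u\in N_\ell}Z_uh_u,\qquad h_u=m_u(\ell)\,1_{(\gamma_u(k),\gamma_u(\ell)]}.$$
As $h_u\ge0$, the norm $|G_k-G_\ell|_2$ lies between the maximum and the sum of the variables $Z_u|h_u|_2$. Given $\mathcal F_\ell$, the nonzero ones are finitely many independent variables with regularly varying tails. Their maximum and their sum therefore have equivalent tails. By (K3),
$$y\,\mathbb P(|G_k-G_\ell|_2>y\mid\mathcal F_\ell)\to2^{-1/2}\sum_u|h_u|_2 .$$

By (6), the left side is at most $C|N_\ell|^{1/8}\sum_u|h_u|_2$. We have $|h_u|_2\le m_u(\ell)\Delta_k^{1/2}$, and $m_u(\ell)$ has mean $e^{-\ell}$ given the whole labelled genealogy. By Hölder's inequality, (K1) and (1), this dominating variable has mean at most
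$$Ce^{-\ell}\,\mathbb E\big[|N_\ell|^{9/8}\Delta_k^{1/2}\big]\le Ce^{-\ell}\,\||N_\ell|\|_{3/2}^{9/8}\,\|\Delta_k\|_2^{1/2}\le Ce^{\ell/8-k/4}.$$
Dominated convergence and many-to-one now give
$$y\,\mathbb P(|G_k-G_\ell|_2>y)\to2^{-1/2}\,\mathbb E\sqrt{\Gamma_\ell-\Gamma_k}.\tag{7}$$

The same bound gives $\sup_yy\,\mathbb P(|G_j-G_{j+1}|_2>y)\le Ce^{-j/8}$. Since $|G_j|_2\le Z\Delta_j^{1/2}\to0$, we have $|G_\ell|_2\le\sum_{j\ge\ell}|G_j-G_{j+1}|_2$. A union bound with thresholds proportional to $ye^{-(j-\ell)/16}$ yields
$$\sup_yy\,\mathbb P(|G_\ell|_2>y)\le Ce^{-\ell/8}.\tag{8}$$

Finally, for $0<\epsilon<1$,
$$\mathbb P(|G_k-G_\ell|_2>y)\le\mathbb P(|G_k|_2>y)\le\mathbb P(|G_k-G_\ell|_2>(1-\epsilon)y)+\mathbb P(|G_\ell|_2>\epsilon y).$$
Multiply by $y$, and use (7) and (8). Let $y\to\infty$, then $\ell\to\infty$, then $\epsilon\to0$. Since $\Gamma-\Gamma_k$ has the law of $e^{-k}\Gamma$, the lemma follows. ∎

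## 5. Sums with independent marks

Put $b_t=e^{t/2}\varepsilon_t$. Then $b_t^2=(1+t)^{-\chi}e^{-\kappa t}$ with $0\le\chi\le3$. Here $\kappa=1-2\sigma^2$ for $\sigma\le\frac12$, and $\kappa=2(1-\sigma)^2$ for $\sigma\ge\frac12$. In every case
$$0\le\kappa<1 .$$
The normalised squared weights are
$$a_u(t):=\frac{m_u(t)^2}{b_t^2}=\begin{cases}e^{-2\sigma V_u(t)-(1-2\sigma)^2t},&\sigma<\frac12,\\ \sqrt{1+t}\,e^{-V_u(t)},&\sigma=\frac12,\\ \big((1+t)^{3/2}e^{-V_u(t)}\big)^{2\sigma},&\frac12<\sigma<1,\\ \big(\sqrt{1+t}\,e^{-V_u(t)}\big)^2,&\sigma=1.\end{cases}$$
In the first case these are the weights $m_u(t)$ for the parameter $2\sigma$.

**Lemma 6.** *Let $\xi>0$ be a functional of the labelled BBM. If $\sigma<1$, assume $\mathbb E\xi^{q/2}<\infty$. If $\sigma=1$, assume $y\,\mathbb P(\sqrt\xi>y)\to2^{-1/2}d$ for some $d>0$. Then*
$$\nu_t:=\sum_{u\in N_t}a_u(t)\,\xi_u\,\delta_{\gamma_u(t)}\Rightarrow c\rho$$
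*for some $c\in(0,\infty)$. If $\sigma=1$, then $c=d^2$.*

*Proof.* It suffices to prove
$$\mathbb E[He^{-\nu_t(f)}]\to\mathbb E[He^{-c\rho(f)}]\tag{9}$$
for bounded Lipschitz $f\ge0$ and bounded $H\ge0$ measurable with respect to some $\mathcal F_{\ell_0}$. Let $\psi(\lambda)=-\log\mathbb Ee^{-\lambda\xi}$. For $t\ge\ell_0$, the left side of (9) equals
$$\mathbb E\Big[H\exp\Big(-\sum_{u\in N_t}\psi\big(a_u(t)f(\gamma_u(t))\big)\Big)\Big].$$

*Case $\sigma\le\frac12$.* Here $\psi(\lambda)\sim\lambda\,\mathbb E\xi$ as $\lambda\to0$, and $\max_ua_u(t)\to0$ in probability by (K2) and (K4). The measure $\sum_ua_u(t)\delta_{\gamma_u(t)}$ tends to $M^{2\sigma}$ if $\sigma<\frac12$, by the proof of Theorem C(1). It tends to $\sqrt{2/\pi}\,M^1$ if $\sigma=\frac12$, by (3). This proves (9).

*Case $\sigma=1$.* The tail assumption gives $\psi(\lambda)\sim d\sqrt{\pi\lambda/2}$ as $\lambda\to0$. Again $\max_ua_u(t)\to0$ in probability. By (3), the sum in the exponent tends to $d\,M^1(\sqrt f)$. This is (9) with $c=d^2$.

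*Case $\frac12<\sigma<1$.* Put $\beta=2\sigma$ and $y_u=(1+t)^{3/2}e^{-V_u(t)}$. We first treat the total mass $T_t=\sum_uy_u^\beta\xi_u$. Choose $1<\beta'<\sigma q$. Since $q/2\le1$,
$$\mathbb E\Big[\Big(\sum_{y_u\le\epsilon}y_u^\beta\xi_u\Big)^{q/2}\,\Big|\,\mathcal F_t\Big]\le C\epsilon^{\sigma q-\beta'}U_t(\beta'),\qquad\mathbb E[T_t^{q/2}\mid\mathcal F_t]\le CU_t(\sigma q).$$
By (K4), the small points are uniformly negligible in probability as $\epsilon\to0$, and $(T_t)$ is tight. By (K5), $T_t$ therefore converges in law to the a.s. finite variable
$$T=\sum_iP_i^\beta\sum_jD_{ij}^\beta\xi_{ij},$$
where the $\xi_{ij}$ are independent copies of $\xi$. The exponential formula for Poisson processes and scaling give
$$\mathbb Ee^{-\lambda T}=\mathbb E\exp\big(-Z(c\lambda)^{1/\beta}\big)$$
for some $c\in(0,\infty]$. Since $T<\infty$, we have $c<\infty$.

We now localise, as in [BRV]. Fix $\ell\ge\ell_0$. Up to an error of at most $\operatorname{Lip}(f)\Delta_\ell T_t$, the variable $\nu_t(f)$ equals
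$$\Big(\frac{1+t}{1+t-\ell}\Big)^{3\sigma}\sum_{v\in N_\ell}f(\gamma_v(\ell))\,e^{-\beta V_v(\ell)}\,T^v_{t-\ell}.$$
Put this in place of $\nu_t(f)$ in (9) and condition on $\mathcal F_\ell$. As $t\to\infty$, the expectation tends to
$$\mathbb E\Big[H\exp\Big(-\sum_{v\in N_\ell}\big(cf(\gamma_v(\ell))\big)^{1/\beta}e^{-V_v(\ell)}Z_v\Big)\Big]=\mathbb E\big[H\exp\big(-M^1_\ell((cf)^{1/\beta})\big)\big].$$
Letting $\ell\to\infty$ proves (9). ∎

## 6. Overlaps

For $0\le\ell\le r$, define
$$Q_{r,\ell}(dy)=\varepsilon_r^{-2}\sum_{v\in N_\ell}G_{r,v}(y)^2\,dy .$$
These measures decrease in $\ell$, and $Q_{r,0}=\varepsilon_r^{-2}G_r^2\,dy$. The next lemma says that only overlaps between close relatives can matter.

**Lemma 7.** *For some $\theta>0$,*
$$\lim_{k\to\infty}\sup_{r\ge k}\mathbb E\big[(Q_{r,0}(1)-Q_{r,r-k}(1))^\theta\big]=0 .$$

*Proof.* For $0<h\le1$ and $d\ge h$, put
$$\eta_{d,h}=e^{2d}\sum_{v\ne v'\in N_h}\int G_{d,v}\,G_{d,v'}\,dy .$$
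Given $\mathcal F_h$, the subtrees of $v$ and $v'$ are independent. Use (5), the supremum bound of Lemma 3 for $v$, and the integral bound for $v'$. This gives
$$\mathbb E\Big[\Theta_v^{-1}\Theta_{v'}^{-1}\int G_{d,v}G_{d,v'}\,dy\,\Big|\,\mathcal F_h\Big]\le Ce^{-2d}m_v(h)m_{v'}(h).$$
With $\Theta_*=\max_{v\in N_h}\Theta_v$, it follows that
$$\mathbb E[\Theta_*^{-2}\eta_{d,h}]\le C\,\mathbb E\Big(\sum_vm_v(h)\Big)^2\le C\,\mathbb E|N_1|^2 .$$
Also $\mathbb E\Theta_*^2\le e\,\mathbb E\Theta^2$. Using Cauchy–Schwarz when $\sigma=1$, we obtain, uniformly in $d$ and $h$,
$$\mathbb E\eta_{d,h}\le C\quad(\sigma<1),\qquad\mathbb E\sqrt{\eta_{d,h}}\le C\quad(\sigma=1).\tag{10}$$

Put $\ell_j=(r-j)^+$. For $k<j\le\lceil r\rceil$, let $d_j=r-\ell_j\in(j-1,j]$ and $h_j=\ell_{j-1}-\ell_j\in(0,1]$. By (5) and $\varepsilon_r^{-2}=e^rb_r^{-2}$,
$$Q_{r,\ell_j}(1)-Q_{r,\ell_{j-1}}(1)=e^{-d_j}\frac{b_{\ell_j}^2}{b_r^2}\,E_j,\qquad E_j=\sum_{v\in N_{\ell_j}}a_v(\ell_j)\,\eta^v_{d_j,h_j}.$$

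If $\sigma<1$, then (10) gives $\mathbb E[E_j\mid\mathcal F_{\ell_j}]\le C\sum_va_v(\ell_j)$. This last sum has mean 1 if $\sigma<\frac12$, and equals $U_{\ell_j}(2\sigma)$ otherwise. If $\sigma=1$, then (10) gives $\mathbb E[\sqrt{E_j}\mid\mathcal F_{\ell_j}]\le CU_{\ell_j}(1)$. By Lemma 1 and Jensen's inequality, there is $\theta\in(0,\frac12]$ with $\mathbb EE_j^\theta\le C$, uniformly in $r$ and $j$.

Finally, $b_{\ell_j}^2/b_r^2\le(1+d_j)^3e^{\kappa d_j}$. Summing over $j$, the expectation in the lemma is at most
$$C\sum_{j>k}\big(j^3e^{-(1-\kappa)j}\big)^\theta .$$
This tends to 0 because $\kappa<1$. ∎

**Proposition 8.** *There is $c\in(0,\infty)$ such that $\varepsilon_r^{-2}G_r^2\,dy\Rightarrow c\rho$. If $\sigma=1$, then $c=(\mathbb E\sqrt\Gamma)^2$. Moreover, $\varepsilon_r^{-1}\int G_r\to0$ in probability.*

*Proof.* The last claim follows from Lemma 3, since $\kappa<1$ implies $e^{-r}=o(\varepsilon_r)$.

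Fix an integer $k\ge0$ and let $\ell=r-k$. By (5),
$$Q_{r,\ell}(f)=e^k\frac{b_\ell^2}{b_r^2}\sum_{v\in N_\ell}a_v(\ell)\int f\big(\gamma_v(\ell)+e^{-\ell}y\big)\,G_k^v(y)^2\,dy .$$
The prefactor tends to $e^{(1+\kappa)k}$. On the support of $G_k^v$ we have $e^{-\ell}y\le\Delta_\ell\to0$. By Lemmas 4 and 5, Lemma 6 applies to $\xi=|G_k|_2^2$. Hence $Q_{r,r-k}\Rightarrow c_k\rho$ for some $c_k\in(0,\infty)$. If $\sigma=1$, then
$$c_k=e^k\big(e^{-k/2}\,\mathbb E\sqrt\Gamma\big)^2=\big(\mathbb E\sqrt\Gamma\big)^2 .$$

Since $Q_{r,r-k}$ increases with $k$ and $0<\rho(1)<\infty$ a.s., the sequence $(c_k)$ is nondecreasing. Lemma 7 and the convergence for one large $k$ show that $Q_{r,0}(1)$ is tight as $r\to\infty$. It dominates every $Q_{r,r-k}(1)$, so $(c_k)$ is bounded.

Thus $c_k\uparrow c\in(0,\infty)$. By Lemma 7, the nonnegative measure $Q_{r,0}-Q_{r,r-k}$ has small mass in probability for large $k$, uniformly in $r$. Therefore $Q_{r,0}\Rightarrow c\rho$. ∎

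## 7. Proof of Theorem B

Combining Tanaka's formula with the asymptotic Knight theorem is a classical way to study increments of local time; see [Y] and [RY, Ch. XIII]. We need the following form.

**Lemma 9.** *Let $f_n\ge0$ be deterministic bounded Borel functions on $\mathbb R_+$. Suppose that $\int f_n\to0$ and that $f_n^2\,dy$ converges weakly to a finite measure $\nu\ne0$. Then $I_n=\int_0^\cdot f_n(B)\,dX$ satisfies*
$$(B,I_n)\to\big(B,\widetilde B(\nu(L_\cdot))\big)\quad\text{in law}.$$

*Proof.* Almost surely, and locally uniformly in $s$,
$$\langle I_n\rangle_s=\int L_s^yf_n(y)^2dy\to\nu(L_s),\qquad\langle I_n,X\rangle_s=\int L_s^yf_n(y)\,dy\to0 .$$
Since $\nu(L_s)\to\infty$ as $s\to\infty$, the inverse of $\langle I_n\rangle$ at a fixed level stays bounded as $n\to\infty$. So the cross bracket also tends to 0 at these inverse times.

Write $I_n=\widetilde B_n(\langle I_n\rangle)$ by the Dambis–Dubins–Schwarz theorem. By [RY, Theorem XIII.2.3], $(X,\widetilde B_n)$ converges in law to a pair of independent Brownian motions. The process $X$ does not depend on $n$, and $B$ and $L$ are measurable functions of $X$. So the convergence holds jointly with $B$ and $\nu(L_\cdot)$. Continuity of composition gives the claim. ∎

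Let $H$ be an $\mathcal F_\infty$-measurable random variable, and let $r_n\to\infty$. By Proposition 8,
$$\Big(H,\ \varepsilon_{r_n}^{-2}G_{r_n}^2\,dy,\ \varepsilon_{r_n}^{-1}\!\int G_{r_n}\Big)\to(H,c\rho,0)\quad\text{in law}.$$
These triples are independent of $B$, and the second coordinate determines $G_{r_n}$ almost everywhere. By Skorokhod's representation theorem, we may assume that they converge almost surely.

Apply Lemma 9, conditionally on the triples, to $f_n=\varepsilon_{r_n}^{-1}G_{r_n}$. The last term of (4) is at most $2\int G_r$ in absolute value, so it is negligible. Using the symmetry and scaling of $\widetilde B$, we obtain the convergence in Theorem B with $C_\sigma=2\sqrt c$. In particular $C_1=2\mathbb E\sqrt\Gamma$.

To treat finite $t$, we use a maximal inequality.

**Lemma 10.** *For almost every path of $B$ and every $S$, there is $C_B<\infty$ with the following property. For any finitely many points $y_i\ge0$ and independent centred random variables $\zeta_i$,*
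$$\mathbb E\sup_{s\le S}\Big|\sum_i\zeta_iL_s^{y_i}\Big|\le C_B\,\mathbb E\Big(\sum_i\zeta_i^2\Big)^{1/2},$$
*where the path of $B$ is held fixed.*

*Proof.* The maximal Brownian local time at time 1 has all moments. By the Markov property and scaling, $\sup_a(L^a_{s+h}-L^a_s)$ has $L^p$ norm at most $C_p\sqrt h$ for every $p$. By Kolmogorov's criterion, $s\mapsto L_s$ is a.s. $\frac13$-Hölder on $[0,S]$ in the supremum norm. Fix such a path.

By symmetrisation, it suffices to treat $\zeta_i=\pm c_i$ with independent fair signs and $\sum c_i^2=1$. The fourth moment of an increment of the sum over $[s,s']$ is then at most $C|s-s'|^{4/3}$. The sum vanishes at $s=0$, so Kolmogorov's estimate bounds its expected supremum. ∎

Let $\sigma<1$. For $r\le t$,
$$F_r(s)-F_{r,t}(s)=\sum_{u\in N_t}m_u(t)(Y_u-1)L_s^{\gamma_u(r)}.$$
By Lemma 10 and $q\le2$, the supremum of its absolute value over $s\le S$ has conditional mean, given $\mathcal F_t$ and $B$, at most
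$$C\,C_B\Big(\sum_um_u(t)^q\Big)^{1/q}=C\,C_B\,b_t\Big(\sum_ua_u(t)^{q/2}\Big)^{1/q}.$$
The last sum has mean 1 if $\sigma<\frac12$, and equals $U_t(\sigma q)$ otherwise, so it is tight. Thus $F_r-F_{r,t}=O_{\mathbb P}(b_t)$ on $[0,S]$, uniformly in $r\le t$. Since $b_t=e^{t/2}\varepsilon_t$, this completes the proof of Theorem B. ∎

## 8. Proof of Theorem A

Let $\sigma=1$ and put $\Xi_r=\sqrt r\,e^{r/2}(F_r-F)$. Theorem B gives $\Xi_r\Rightarrow\Xi$. Moreover,
$$\mathbb E\big[e^{i\lambda\Xi(s)}\mid\mathcal F_\infty,B\big]=\mathbb E\big[e^{-\lambda^2C_1^2\rho_{1/2}(L_s)/2}\mid\mathcal F_\infty,B\big]=\exp\Big(-|\lambda|\sqrt2\,\mathbb E[\sqrt\Gamma]\,M\big(\sqrt{L_s}\big)\Big).$$
This is the stated Cauchy law.

It remains to estimate $F_{r,t}-F_r$. We adapt the decomposition used for the total mass in [MP]. Fix a path of $B$ as in Lemma 10, and write $V_u=V_u(t)$. Then
$$\sqrt2\,\big(F_{r,t}(s)-F_r(s)\big)=\sum_{u\in N_t}e^{-V_u}(V_u-Z'_u)\,L_s^{\gamma_u(r)}.\tag{11}$$

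Fix $A>1$ and work on the $\mathcal F_t$-measurable event $\{\sqrt t\,W_t\le A\}$. Put $h_u=A^2t^{-1/2}e^{V_u}$. On this event $h_u\ge A$. By (K3),
$$\mathbb P(Z'_u>h_u\text{ for some }u\mid\mathcal F_t)\le C\sqrt t\,W_t/A^2\le C/A,$$
and, uniformly in $u$,
$$e_u:=\mathbb E[Z_u';Z_u'\le h_u\mid\mathcal F_t]=V_u-\tfrac12\log t+O_A(1).$$

Given $\mathcal F_t$, the variables $\zeta_u=e^{-V_u}(Z'_u1_{\{Z'_u\le h_u\}}-e_u)$ are independent and centred. Since $\mathbb E[Z'^2;Z'\le h]\le Ch$,
$$\sum_u\mathbb E[\zeta_u^2\mid\mathcal F_t]\le C\sum_ue^{-2V_u}h_u\le CA^3/t .$$

When $Z'_u\le h_u$ for all $u$, the right side of (11) equals
$$\frac{\log t+O_A(1)}{2\sqrt t}\,\Lambda_{r,t}(L_s)-\sum_u\zeta_uL_s^{\gamma_u(r)}.$$
By Lemma 10, the last sum is $O_{\mathbb P}(t^{-1/2})$ uniformly on $[0,S]$. The excluded events have probability tending to 0 as $A\to\infty$, uniformly in $t$. Hence
$$F_{r,t}(s)-F_r(s)=\frac{\log t}{2\sqrt{2t}}\,\Lambda_{r,t}(L_s)+O_{\mathbb P}(t^{-1/2})$$
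in the supremum norm on $[0,S]$, uniformly in $r\le t$.

By (3), $\Lambda_{r,t}(L_s)\to\sqrt{2/\pi}\,F(s)$ in probability, uniformly on $[0,S]$, whenever $t\ge r\to\infty$. This holds for almost every path of $B$, which is independent of the BBM. The expansion in Theorem A follows.

Finally, $t\mapsto t^{-1/2}\log t$ is eventually decreasing, and at $t=\vartheta r^3e^r$ it is asymptotic to $\vartheta^{-1/2}r^{-1/2}e^{-r/2}$. This gives the two consequences stated in the theorem. ∎
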